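\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\begin{document}
\title[A second moment bound for the automaticity of primes]{A Second Moment Bound for the Automaticity of the Set of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A(x)$ be the least number of states of a finite automaton that decides, from the digits in a fixed base, which integers up to $x$ are prime. Dubbe proved $A(x)\geq x\exp\left(-c(\log\log x)^2\log\log\log x\right)$ by a sieve of growing dimension. We give a short proof of the stronger bound $A(x)\geq x/(\log x)^{10}$ for large $x$, using only the Chinese remainder theorem and Chebyshev's lower bound for $\pi(x)$.
\end{abstract}
\maketitle

\section{Introduction and Results}

Fix a base $q\geq 2$. An automaton has finitely many states, one of which is initial and some of which are accepting. It reads a string of digits from $\{0,\ldots,q-1\}$, moving at each step to a state determined by the current state and the current digit, and it accepts the string if it ends in an accepting state; see \cite{AS}. The automaticity $A(x)$ of the primes is the least number of states of an automaton which, for every positive integer $u\leq x$, accepts the base $q$ expansion of $u$ exactly when $u$ is prime. As in \cite{Dubbe}, the least significant digit is read first. The opposite order is treated in Section~\ref{Sec:further}. Implied constants may depend on $q$.

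No single automaton recognizes all primes, by work of Minsky and Papert \cite{MP} and of Hartmanis and Shank \cite{HS}. Shallit \cite{Shallit} made this quantitative by showing $A(x)\gg x^{1/43}$. The best earlier bound we know of is that of Dubbe \cite[Theorem~1]{Dubbe}: for some constant $c$ and all large $x$,
\begin{equation}\label{Eq:Dubbe}
A(x)\geq x\exp\left(-c(\log\log x)^2\log\log\log x\right).
\end{equation}
Its proof uses a $k$-dimensional sieve with explicit dependence on $k$, uniform estimates for the resulting Euler products, and the Brun--Titchmarsh inequality. We replace all three by the expansion of one square, and obtain the following.

\begin{Theo}\label{Theo:main}
For every base $q\geq2$ and all sufficiently large $x$ we have
\[A(x)\geq\frac{x}{(\log x)^{10}}.\]
In particular, \eqref{Eq:Dubbe} holds for every fixed $c>0$ and all sufficiently large $x$.
\end{Theo}

We begin as in \cite{Dubbe}; a related count appears in the work of Schlage-Puchta \cite{SP}. Write an integer as $aM+w$, where $M$ is a power of $q$ and $0\leq w<M$. To each state belong the set $W$ of those $w$ that lead to it and the set $B$ of those $a$ that are accepted from it. All numbers $aM+w$ with $a\in B$, $w\in W$ are then prime, so an upper bound for $|B||W|$ shows that many states are needed to account for all primes. Dubbe sifts $B$ by at most about $\log\log x$ elements of $W$, which calls for a strong sieve. We use all of $W$ at once, and then a second moment suffices.

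The tools for this step are classical. The second moment method is Tur\'an's \cite{Turan}, and counting prime divisors of the differences $w-w'$ is the idea of Gallagher's larger sieve \cite{Gallagher}. For sumsets contained in the primes, Elsholtz \cite{Elsholtz} applied the larger sieve to one summand and the large sieve to the other; see also \cite{CE}. Lemma~\ref{Lem:rectangle} below is an elementary form of that combination. Apart from the Chinese remainder theorem, the only result quoted in the proof of Theorem~\ref{Theo:main} is Chebyshev's estimate
\begin{equation}\label{Eq:Cheb}
\pi(v)\gg \frac{v}{\log v}\qquad(v\geq 2).
\end{equation}

\section{Some number theory}

Let $M$ be a power of $q$, let $y$ be a positive integer, and let $z\geq2$. Let $\mathcal{P}$ be the set of primes $p\leq z$ not dividing $q$, and assume that $t=|\mathcal{P}|$ is positive. Put $g_p(u)=p$ if $p\mid u$ and $g_p(u)=0$ otherwise, and define
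\[
h(u)=\sum_{p\in\mathcal{P}}\bigl(1-g_p(u)\bigr),\qquad \nu(u)=\#\{p\in\mathcal{P}: p\mid u\}.
\]
The function $h$ has mean zero, but $h(u)=t$ for every prime $u>z$.

\begin{Lem}\label{Lem:correlation}
For all integers $w,w'$ we have
\[
\sum_{0\leq a<y}h(aM+w)h(aM+w')\leq yz\,\nu(w-w')+2t^2z^2.
\]
\end{Lem}

\begin{proof}
Fix $p,p'\in\mathcal{P}$ and put $G(a)=g_p(aM+w)$, $G'(a)=g_{p'}(aM+w')$. As $p$ and $p'$ do not divide $M$, the function $G$ is supported on one residue class modulo $p$, and $G'$ on one class modulo $p'$. A class modulo $d$ has between $y/d-1$ and $y/d+1$ elements in $[0,y)$. Hence $\sum_aG$ and $\sum_aG'$ are both at least $y-z$, and the pair $(p,p')$ contributes
\[
\sum_{a}(1-G)(1-G')\leq\sum_aGG'-y+2z
\]
to our sum. There are three cases.
\begin{itemize}
\item If $p\neq p'$, the two classes meet in one class modulo $pp'$, and therefore $\sum_aGG'\leq y+z^2$.
\item If $p=p'$ and $p\nmid w-w'$, the classes are disjoint, and $\sum_aGG'=0$.
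\item If $p=p'$ and $p\mid w-w'$, the classes coincide, and $\sum_aGG'\leq yz+z^2$.
\end{itemize}
Thus each of the $t^2$ pairs contributes at most $z^2+2z\leq 2z^2$, apart from an additional $yz$ for each of the $\nu(w-w')$ pairs of the third kind.
\end{proof}

\begin{Lem}\label{Lem:rectangle}
Let $B\subseteq[0,y)$ and $W\subseteq[0,M)$ be sets of integers such that $aM+w$ is a prime greater than $z$ for all $a\in B$ and $w\in W$. Then
\[
|B||W|\leq\frac{yz}{t}+|W|\left(\frac{2yz\log M}{t^2}+2z^2\right).
\]
\end{Lem}

\begin{proof}
We may assume $W\neq\emptyset$. We have $\nu(0)=t$, while $2^{\nu(w-w')}\leq|w-w'|<M$ for distinct $w,w'\in W$. Therefore
\begin{equation}\label{Eq:differences}
\sum_{w,w'\in W}\nu(w-w')\leq t|W|+2|W|^2\log M.
\end{equation}
Since $h(aM+w)=t$ for $a\in B$ and $w\in W$, we have
\begin{equation}\label{Eq:square}
|B|\,t^2|W|^2\leq\sum_{0\leq a<y}\Bigl(\sum_{w\in W}h(aM+w)\Bigr)^2.
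\end{equation}
Expand the square. By Lemma~\ref{Lem:correlation} and \eqref{Eq:differences}, the right-hand side is at most
\[
yz\bigl(t|W|+2|W|^2\log M\bigr)+2t^2z^2|W|^2.
\]
Division by $t^2|W|$ gives the claim.
\end{proof}

\section{Conclusion of the proof}\label{Sec:conclusion}

Suppose first that $x$ is a large power of $q$. Put
\[
L=\log x,\qquad z=L^3,\qquad M=x/y,
\]
where $y$ is the power of $q$ with $L^8\leq y<qL^8$. Then $M$ is a power of $q$ greater than $z$, and $t\geq\pi(z)-q\gg z/\log L$ by \eqref{Eq:Cheb}.

Take an automaton with $N=A(x)$ states that recognizes the primes up to $x$. Each integer in $[M,x)$ is uniquely of the form $aM+w$ with $1\leq a<y$ and $0\leq w<M$. The automaton first reads the digits of $w$, padded with zeros to length $\log_qM$, and then the digits of $a$. For a state $s$, let $W_s$ be the set of $w\in[0,M)$ that lead from the initial state to $s$, and let $B_s$ be the set of $a\in[1,y)$ that lead from $s$ to an accepting state.

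The sets $W_s$ partition $\{0,\ldots,M-1\}$, and for $w\in W_s$ and $1\leq a<y$ the number $aM+w$ is prime if and only if $a\in B_s$. Hence $\sum_s|B_s||W_s|$ is the number of primes in $[M,x)$, which is at least $\pi(x)-M\gg x/L$. These primes exceed $z$, so Lemma~\ref{Lem:rectangle} applies to every state. Using $\sum_s|W_s|=x/y$, we obtain
\begin{align*}
\frac{x}{L}\ll\sum_s|B_s||W_s|&\leq N\frac{yz}{t}+x\left(\frac{2zL}{t^2}+\frac{2z^2}{y}\right)\\
&\ll NL^8\log L+\frac{x(\log L)^2}{L^2}.
\end{align*}
The last term is $o(x/L)$, and so
\[
A(x)=N\gg\frac{x}{(\log x)^9\log\log x}.
\]
Since $A$ is non-decreasing, rounding $x$ down to a power of $q$ extends this estimate to all large $x$. This proves Theorem~\ref{Theo:main}.\qed

\section{Further results}\label{Sec:further}

Nothing in this section is needed for Theorem~\ref{Theo:main}. The exponent $10$ comes from a convenient choice of parameters. A more careful choice, with the large sieve in place of Lemma~\ref{Lem:correlation}, essentially halves it.

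\begin{Theo}\label{Theo:five}
For large $x$ we have $A(x)\gg x/(\log x\log\log x)^5$.
\end{Theo}

\begin{proof}
Write $e(\alpha)=e^{2\pi i\alpha}$. The large sieve inequality \cite[Theorem~1]{MV}, in its dual form, states that if finitely many real numbers $\alpha_j$ have mutual distances at least $\eta>0$ modulo $1$, then for all complex $b_j$
\[
\sum_{0\leq a<y}\Bigl|\sum_jb_je(a\alpha_j)\Bigr|^2\leq(y+\eta^{-1})\sum_j|b_j|^2.
\]
From $g_p(u)=\sum_{r=0}^{p-1}e(ru/p)$ we get
\[
\sum_{w\in W}h(aM+w)=\sum_{p\in\mathcal{P}}\sum_{r=1}^{p-1}b_{p,r}\,e(arM/p),\qquad b_{p,r}=-\sum_{w\in W}e(rw/p),
\]
and, after adding the terms with $r=0$,
\[
\sum_{p\in\mathcal{P}}\sum_{r=1}^{p-1}|b_{p,r}|^2\leq\sum_{p\in\mathcal{P}}\sum_{w,w'\in W}g_p(w-w')\leq z\sum_{w,w'\in W}\nu(w-w').
\]
The points $rM/p$ have mutual distances at least $z^{-2}$ modulo $1$. So if $y\geq z^2$, then \eqref{Eq:differences} and \eqref{Eq:square} give, under the hypotheses of Lemma~\ref{Lem:rectangle},
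\[
|B||W|\leq\frac{2yz}{t}+|W|\frac{4yz\log M}{t^2}.
\]
Now repeat Section~\ref{Sec:conclusion} with $z=C(L\log L)^2$, where $C\geq1$ is a constant, and with $y$ the power of $q$ in $[z^2,qz^2)$. For $x$ large in terms of $C$ we have $t\gg z/\log L$, and summation over the states yields
\[
\frac{x}{L}\ll Ny\log L+\frac{x}{CL}.
\]
In both estimates the implied constant is independent of $C$. Fixing $C$ large enough, we conclude that $N\gg x/(yL\log L)\gg x/(L\log L)^5$.
\end{proof}

The order in which the digits are read plays no role.

\begin{Theo}
Theorems~\ref{Theo:main} and~\ref{Theo:five} also hold for automata that read the most significant digit first.
\end{Theo}

\begin{proof}
Keep the parameters of the respective proofs, and write the integers in $[y,x)$ as $a+wy$ with $1\leq w<M$ and $0\leq a<y$. The automaton reads the digits of $w$, and then those of $a$ padded to length $\log_qy$. Define $W_s$ and $B_s$ accordingly. Then $\sum_s|W_s|\leq x/y$, and $\sum_s|B_s||W_s|\gg x/L$ counts the primes in $[y,x)$, all of which exceed $z$.

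For $p\in\mathcal{P}$ the condition $p\mid a+wy$ defines one residue class of $a$ modulo $p$. As $p\nmid y$, the classes belonging to $w$ and $w'$ coincide exactly when $p\mid w-w'$. This is all that the proof of Lemma~\ref{Lem:correlation} uses, so both lemmas hold with $a+wy$ in place of $aM+w$. In the proof of Theorem~\ref{Theo:five} we take the points $r/p$ and the coefficients $b_{p,r}=-\sum_{w\in W}e(rwy/p)$. All estimates remain the same.
\end{proof}

\end{document}
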